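# A short proof of the large scale reduction principle for wavelet scalograms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clausel, Roueff and Taqqu proved that, at large scales, the wavelet scalogram of a function $G$ of a long-memory Gaussian sequence behaves like the scalogram of the first Hermite term of $G$. We give a short, self-contained proof, with the same critical exponent, that includes the Gaussian and Rosenblatt limit laws. The idea is to replace the spectral measure and the filter by majorants that are simple in the time domain. The reduction then needs only the elementary bound on $\sum_{t\le L}t^{-a}$, and the seven cases defining the critical exponent become one formula.

## 1. The theorem

### Setting

Let $0<d<1/2$ and $D=1-2d$. Let $(X_t)_{t\in\mathbb Z}$ be a centered stationary Gaussian sequence with unit variance and
$$
\mathbb E X_tX_0=\int_{-\pi}^{\pi}e^{it\lambda}f(\lambda)\,d\lambda,\qquad f(\lambda)=|1-e^{-i\lambda}|^{-2d}f^*(\lambda).
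$$
The function $f^*$ is bounded, and it is continuous and positive at $0$.

Let $G=\sum_{q\ge1}c_qH_q/q!$, where the $H_q$ are the monic Hermite polynomials. Let $q_0<q_1<\cdots$ be the finite or infinite list of indices with $c_q\ne0$. We assume
$$
q_0D<1,\qquad \sum_q R^q\,\frac{|c_q|}{\sqrt{q!}}<\infty\quad\text{for all }R>0. \tag{1}
$$
Let $Y$ satisfy $\Delta^KY_t=G(X_t)$, where $\Delta Y_t=Y_t-Y_{t-1}$ and $K\ge0$ is an integer. Put $d_0=K+(1-q_0D)/2$.

Let $\gamma_j,n_j\to\infty$ be positive integers. Let $h_{\ell,j}$ be real filters, with $\ell$ in a fixed finite set, and write $\hat h(\lambda)=\sum_th(t)e^{-it\lambda}$. We assume that for some $C>0$, $\alpha>1$ and $M\ge d_0$:

* **(W1)** $h_{\ell,j}$ is supported in $[-C\gamma_j,C\gamma_j]$.
* **(W2)** $|\hat h_{\ell,j}(\lambda)|\le C\gamma_j^{1/2}|\gamma_j\lambda|^M(1+\gamma_j|\lambda|)^{-\alpha-M}$ for $|\lambda|\le\pi$.
* **(W3)** $\gamma_j^{-1/2}\hat h_{\ell,j}(x/\gamma_j)e^{i\Phi_j(x)}\to\hat h_{\ell,\infty}(x)$ for all $x\in\mathbb R$, for some real functions $\Phi_j$.

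The wavelet coefficients and the centered scalogram are
$$
W_{\ell,j,k}=\sum_th_{\ell,j}(\gamma_jk-t)Y_t,\qquad
\overline S_j=\Big(\frac1{n_j}\sum_{k=0}^{n_j-1}\big(W_{\ell,j,k}^2-\mathbb EW_{\ell,j,k}^2\big)\Big)_\ell .
$$
Let $\overline S^{\,0}_j$ be the same vector with $G$ replaced by $c_{q_0}H_{q_0}/q_0!$.

Put $\theta=1$ if $q_0=1$, and $\theta=2D$ if $q_0\ge2$. In the second case $\theta<1$. Put $\tau(p)=\min(pD,1)$ and
$$
\mathcal P=\{(q_i,\;q_{i+1}-q_i):i\ge0\}\cup\{(q_1-1,\;2)\},
$$
omitting the pairs that involve a nonexistent index. The **critical exponent** is
$$
\nu_c=\inf\{\nu(p,m):(p,m)\in\mathcal P,\ mD<\theta\},\qquad
\nu(p,m)=\frac{2\tau(p)+(m-2q_0)D}{\theta-mD}, \tag{2}
$$
with $\inf\emptyset=\infty$. Every pair in $\mathcal P$ has $p\ge q_0$ and $m\ge1$, so $\nu_c\ge D>0$. Section 5 checks that (2) is exactly the exponent of [1].

Finally, put $\psi_{\ell\ell'}(x)=|x|^{-2K}\hat h_{\ell,\infty}(x)\overline{\hat h_{\ell',\infty}(x)}$, and write $\Sigma z$ for the sum of the coordinates of a vector $z$.

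**Theorem.** *Suppose that $1/D$ is not an integer and that $n_j=o(\gamma_j^{\nu_c})$, which is no restriction if $\nu_c=\infty$. Then*
$$
n_j^{\theta/2}\gamma_j^{-2d_0}\big(\overline S_j-\overline S_j^{\,0}\big)\to0\quad\text{in }L^2. \tag{3}
$$

*(a) If $q_0=1$, then $n_j^{1/2}\gamma_j^{-2d_0}\,\overline S_j$ converges in law to $c_1^2\,\mathcal N(0,\Gamma)$, where*
$$
\Gamma_{\ell\ell'}=4\pi f^*(0)^2\int_{-\pi}^{\pi}\Big|\sum_{s\in\mathbb Z}|x+2\pi s|^{-2d}\,\psi_{\ell\ell'}(x+2\pi s)\Big|^2dx .
$$

*(b) If $q_0\ge2$, then $n_j^{1-2d}\gamma_j^{-2d_0}\,\overline S_j$ converges in law to $\dfrac{c_{q_0}^2}{(q_0-1)!}f^*(0)^{q_0}\,(L_\ell)_\ell\,Z_d(1)$, where*
$$
L_\ell=\int_{\mathbb R^{q_0-1}}\psi_{\ell\ell}(\Sigma z)\prod_i|z_i|^{-2d}\,dz,\qquad
Z_d(1)=I_2\Big(\frac{e^{i(x+y)}-1}{i(x+y)}\,|xy|^{-d}\Big).
$$

Here $I_2$ is the double Wiener–Itô integral recalled below, and $Z_d(1)$ is the Rosenblatt variable.

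### Previous work

This is the main theorem of Clausel, Roueff and Taqqu [1, Theorem 3.2; see also Theorem 7.2]. It is the analogue for scalograms of Taqqu's reduction principle [5]. The only proof I know of is the original one, which is spread over several papers:

* The limit laws for a single Hermite polynomial come from Clausel, Roueff, Taqqu and Tudor [3]. Their Gaussian case rests on Roueff and Taqqu [4].
* The chaos expansion, the bounds on its terms, the properties of the resulting exponents and the summability of the series come from [2]. They are cited in [1] as Propositions 4.2 and 5.1 and Lemmas 8.3 and 8.6 of that paper.
* In [1, §8.4 and Lemmas 9.2–9.4], three families of exponents are optimized over three indices. There are separate arguments for $q_0=1$ with $d\le1/4$, for $q_0=1$ with $d>1/4$, and for five classes of terms when $q_0\ge2$.

### What is new

The contribution is the proof, which uses no result of [1–4]. It starts from the same chaos expansion and then makes two simplifications.

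1. **Majorants.** The hypotheses give no pointwise rate of decay for the covariance of $X$. However, the integral that controls a chaos term increases with the spectral measure and with the modulus of the transfer function. We may therefore compute as if the covariance were exactly $(1+|t|)^{-D}$. The variance bound, which replaces [2, Proposition 5.1], then takes a few lines. It also supplies the tail estimate for the Rosenblatt limit.
2. **Monotonicity.** We leave the bound in terms of power sums instead of converting it to exponents. It is then visibly monotone in the indices, and this replaces the optimization.

The hypotheses also become slightly weaker. The summability in (1) replaces the stronger condition of [1] that $c_q=O((q!)^de^{-\lambda q})$ for all $\lambda>0$. In (a), $\gamma_j$ need not be even.

The individual devices are classical: mixtures of Poisson kernels, Fejér smoothing, the separation of near and distant blocks, and the rescaling of kernels due to Dobrushin and Major [6].

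### Standard facts used

We use only the basic properties of multiple Wiener–Itô integrals [7, 8], taken with respect to spectral white noise with Lebesgue control measure. For $m\ge1$ and $g\in L^2(\mathbb R^m)$ with $g(-x)=\overline{g(x)}$, the integral $I_m(g)$ is real, centered and linear in $g$. Moreover:

* $\|I_m(g)\|_2^2\le m!\,\|g\|^2$, and $H_q(I_1(g))=I_q(g^{\otimes q})$ when $\|g\|=1$.
* For $N>0$, replacing every kernel $g$ by $N^{-m/2}g(\cdot/N)$ preserves joint laws.
* For symmetric $g,g'$ the product formula holds, with $I_0$ the identity on constants:
$$
I_q(g)I_{q'}(g')=\sum_{p=0}^{\min(q,q')}p!\binom qp\binom{q'}p\,I_{q+q'-2p}\Big(\int_{\mathbb R^p}g(x,z)\,g'(y,-z)\,dz\Big).
$$

From now on we drop the index $j$, and we drop $\ell$ when treating one coordinate. Limits are taken as $j\to\infty$, and constants never depend on $j$.

## 2. Two majorants and one estimate

On the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$, let $|\lambda|$ denote the distance to $0$. Put $F(d\lambda)=f(\lambda)\,d\lambda$, and
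$$
A_n(\lambda)=\frac1n\sum_{k=0}^{n-1}e^{ik\lambda},\qquad\text{so that}\qquad
|A_n(\lambda)|^2=\frac1n\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)e^{ik\lambda}. \tag{4}
$$

By (W2), the trigonometric polynomial $\hat h$ is divisible by $(1-e^{-i\lambda})^K$. Define the real filter $b$ by
$$\hat b(\lambda)=\gamma^{-K-1/2}(1-e^{-i\lambda})^{-K}\hat h(\lambda).$$
It is supported in $[-C\gamma,C\gamma]$, and
$$
W_k=\gamma^{K+1/2}\sum_tb(\gamma k-t)G(X_t),\qquad
|\hat b(\lambda)|\le Cw(\lambda),\quad w(\lambda):=(1+\gamma|\lambda|)^{-\alpha}. \tag{5}
$$
Since $\alpha>1$, we have $\int_{\mathbb T}w\le C/\gamma$.

For real $a\ge0$ and integers $L\ge1$, put
$$
\rho(t)=(1+|t|)^{-D},\qquad \sigma_a(L)=\frac1L\sum_{t=1}^Lt^{-aD}.
$$

**Lemma 1 (majorants).**

*(i) For each real $a\ge0$ there is a symmetric probability measure $\mu_a$ on $\mathbb T$ with $\int e^{it\lambda}\mu_a(d\lambda)=\rho(t)^a$. If $a>0$, then $|\lambda|^{aD-1}d\lambda\le C_a\,\mu_a(d\lambda)$.*

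*(ii) There is a real filter $B$, supported in $\{|t|<\gamma\}$, with $|B(t)|\le C/\gamma$ and $|\hat b|\le\hat B$.*

*Proof.* (i) Take $\mu_0=\delta_0$. For $a>0$, consider the Poisson kernels
$$P_s(\lambda)=\frac{\sinh s}{2\pi(\cosh s-\cos\lambda)},\qquad \int_{\mathbb T} e^{it\lambda}P_s(\lambda)\,d\lambda=e^{-s|t|}.$$
Average them over $s>0$ with the probability density proportional to $s^{aD-1}e^{-s}$. The average of $e^{-s|t|}$ is $(1+|t|)^{-aD}$, so this defines $\mu_a$. For $|\lambda|\le s\le2|\lambda|$ we have $P_s(\lambda)\ge1/(Cs)$. Integrating over these $s$ alone gives the inequality.

(ii) Let $\hat B$ be a large constant multiple of
$$\lambda\mapsto\gamma\int_{\mathbb T}w(\lambda-y)\,|A_\gamma(y)|^2\,dy.$$
By (4), this is a trigonometric polynomial of degree less than $\gamma$, with real coefficients bounded by $\int w\le C/\gamma$. For $|y|\le1/\gamma$ we have $|A_\gamma(y)|\ge\cos1>1/2$ and $w(\lambda-y)\ge2^{-\alpha}w(\lambda)$. The polynomial is therefore at least $2^{-\alpha-1}w(\lambda)$, and (5) completes the proof. ∎

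Comparing Fourier coefficients gives $\mu_a*\mu_{a'}=\mu_{a+a'}$. Since $f(\lambda)\le C|\lambda|^{D-1}$, there is a constant $C_0$ with $F\le C_0\mu_1$. Hence
$$
F^{*p}\le C_0^p\,\mu_p\qquad(p=0,1,2,\dots), \tag{6}
$$
where $F^{*0}=\delta_0$.

For a continuous function $\varphi$ and finite positive measures $F_0,F_1,F_2$ on $\mathbb T$, define
$$
\kappa_{\varphi,F_0}(\xi,\eta)=\int\varphi(\xi+\lambda)\,\varphi(\eta-\lambda)\,F_0(d\lambda),
$$
$$
J(\varphi;F_0,F_1,F_2)=\iint\big|A_n(\gamma(\xi+\eta))\big|^2\,\big|\kappa_{\varphi,F_0}(\xi,\eta)\big|^2\,F_1(d\xi)F_2(d\eta).
$$
This is the integral that will control each chaos term. **It can only increase when $\varphi$ is replaced by a majorant of $|\varphi|$ and the measures are then replaced by larger ones.** So it suffices to estimate it for the majorants of Lemma 1.

**Lemma 2.** *For all real $p,u,v\ge0$, with $C$ independent of $p,u,v$,*
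$$
J(\hat B;\mu_p,\mu_u,\mu_v)\le C\Big[\frac{\sigma_{p+u}(\gamma)\,\sigma_{p+v}(\gamma)}n+\mathcal E(p,u+v)\Big], \tag{7}
$$
*where*
$$\mathcal E(p,m)=\sigma_p(\gamma)^2\,\gamma^{-mD}\,\sigma_m(n).$$

*Proof.* The sum of $\rho^a$ over any $2\gamma-1$ distinct integers is at most $\sum_{|t|<\gamma}\rho(t)^a\le2\gamma\sigma_a(\gamma)$. Hence, uniformly in $a\ge0$,
$$
\int|\hat B|^2\,d\mu_a\le\sum_{s,t}|B(s)B(t)|\,\rho(s-t)^a\le C\sigma_a(\gamma). \tag{8}
$$
By (4), the left side of (7) is at most $n^{-1}\sum_{|k|<n}|R(k)|$, where
$$
R(k)=\iint e^{ik\gamma(\xi+\eta)}\,|\kappa_{\hat B,\mu_p}(\xi,\eta)|^2\,\mu_u(d\xi)\mu_v(d\eta).
$$

*Near blocks: $|k|\le2$.* Apply Cauchy–Schwarz to the integral defining $\kappa$, and then use (8):
$$
|R(k)|\le R(0)\le\int|\hat B|^2d\mu_{p+u}\int|\hat B|^2d\mu_{p+v}\le C\sigma_{p+u}(\gamma)\,\sigma_{p+v}(\gamma).
$$

*Distant blocks: $|k|\ge3$.* Expanding the four factors $\hat B$ gives
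$$
R(k)=\sum_{s,t,s',t'}B(s)B(t)B(s')B(t')\,\rho(s-t)^p\rho(s'-t')^p\,\rho(k\gamma-s+s')^u\rho(k\gamma-t+t')^v .
$$
On the support of the sum, the last two arguments have modulus at least $(|k|-2)\gamma$. By (8),
$$
|R(k)|\le C\sigma_p(\gamma)^2\,\big((|k|-2)\gamma\big)^{-(u+v)D}.
$$
Summing over $k$ gives (7). ∎

Comparing the sums term by term shows that $\sigma_a$ is nonincreasing in $a$ and that $\gamma^{-D}\sigma_p(\gamma)\le\sigma_{p+1}(\gamma)$. Therefore
$$
\mathcal E(p,m)\text{ is nonincreasing in }p\text{ and in }m,\qquad
\mathcal E(p,m+2)\le\mathcal E(p+1,m). \tag{9}
$$
We shall also use, for finitely many values of $a$, the elementary bound
$$
\sigma_a(L)\le C_aL^{-\tau(a)}\qquad(aD\ne1). \tag{10}
$$

## 3. The reduction

Put
$$T=\gamma^{-2K-1}\overline S,\qquad \omega=n^{-\theta}\gamma^{-2q_0D}.$$
The normalized scalogram in the Theorem is $\omega^{-1/2}T$. Fix $\varepsilon\in(0,1)$ with $(q_0+\varepsilon)D<1$.

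We may assume that $X_t=I_1(e^{it\lambda}\sqrt{f(\lambda)})$, with $f$ extended by zero outside $[-\pi,\pi]$. Then
$$
\sum_tb(\gamma k-t)H_q(X_t)=I_q\Big(e^{i\gamma k\Sigma z}\,\hat b(\Sigma z)\prod_i\sqrt{f(z_i)}\Big).
$$
Insert this in (5), square, apply the product formula and average over $k$. With the notation
$$q=p+u,\qquad q'=p+v,\qquad m=u+v,$$
we obtain
$$
T=\sum_{\substack{p,u,v\ge0\\ m\ge1}}\frac{c_qc_{q'}}{p!\,u!\,v!}\,T_{p,u,v}, \tag{11}
$$
where $c_0=0$ and, with variables $x\in\mathbb R^u$ and $y\in\mathbb R^v$,
$$
T_{p,u,v}=I_m\Big(A_n\big(\gamma(\Sigma x+\Sigma y)\big)\,\kappa_{\hat b,F^{*p}}(\Sigma x,\Sigma y)\prod_i\sqrt{f(x_i)}\prod_i\sqrt{f(y_i)}\Big).
$$
The terms with $m=0$ are removed by centering. The Hermite series of $W_k$ converges in $L^2$, so the partial sums of (11) over $q,q'\le L$ converge to $T$ in $L^1$.

By (6) and Lemma 1(ii),
$$
\|T_{p,u,v}\|_2^2\le m!\,J(\hat b;F^{*p},F^{*u},F^{*v})\le m!\,C_0^{q+q'}J(\hat B;\mu_p,\mu_u,\mu_v). \tag{12}
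$$

**Proposition 3.** *Under the hypotheses of the Theorem,*
$$
\Big\|\,T-\frac{c_{q_0}^2}{(q_0-1)!}\,T_{q_0-1,1,1}\Big\|_2^2=o(\omega).
$$

*Proof.* **Step 1: the coefficients are summable.** We have
$$
\frac{\sqrt{m!\,q!\,q'!}}{p!\,u!\,v!}=\Big[\binom mu\binom qp\binom{q'}p\Big]^{1/2}\le2^{q+q'}.
$$
Each pair $(q,q')$ comes from at most $q+1\le2^{q+q'}$ triples. Thus, by (1),
$$
\sum_{p,u,v}\frac{|c_qc_{q'}|}{p!\,u!\,v!}\big(m!\,C_0^{q+q'}\big)^{1/2}\le\Big(\sum_q\frac{(4\sqrt{C_0})^q\,|c_q|}{\sqrt{q!}}\Big)^2<\infty .
$$
By (11), (12), Lemma 2 and the triangle inequality, it remains to show that
$$
n^{-1}\sigma_q(\gamma)\sigma_{q'}(\gamma)+\mathcal E(p,m)=o(\omega) \tag{13}
$$
uniformly over the triples $(p,u,v)\ne(q_0-1,1,1)$ with $m\ge1$ and $c_qc_{q'}\ne0$. By symmetry we take $q\le q'$.

**Step 2: terms with $q=q'=q_0$.** Here $u=v\ge2$. Hence $q_0\ge2$, $\theta=2D<1$ and $m\ge4$. Since $\gamma^{-uD}\sigma_p(\gamma)\le\sigma_{q_0}(\gamma)$, the left side of (13) is at most
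$$
\sigma_{q_0}(\gamma)^2\big(n^{-1}+\sigma_{2+\varepsilon}(n)\big)\le C\gamma^{-2q_0D}\big(n^{-1}+n^{-(2+\varepsilon)D}\big)=o(\omega).
$$

**Step 3: terms with $q'>q_0$.** The first summand in (13) is at most
$$n^{-1}\sigma_{q_0}(\gamma)\sigma_{q_0+\varepsilon}(\gamma)\le C\gamma^{-\varepsilon D}\omega.$$
For the second, (9) gives
$$
\mathcal E(p,m)\le
\begin{cases}
\mathcal E(q,\,q'-q)\le\mathcal E(q_i,\,q_{i+1}-q_i)&\text{if }q=q_i<q',\\[2pt]
\mathcal E(q-1,\,2)\le\mathcal E(q_1-1,\,2)&\text{if }q=q'\ge q_1.
\end{cases}
$$
So it suffices to prove
$$
\sup_{(p,m)\in\mathcal P}\mathcal E(p,m)=o(\omega). \tag{14}
$$

Let $m_*$ be the least integer with $m_*D\ge\theta$. All pairs in $\mathcal P$ with $m\ge m_*$ satisfy
$$\mathcal E(p,m)\le\mathcal E(q_0,m_*)\le C\gamma^{-m_*D}\omega,$$
by (9) and (10). For each of the finitely many $m<m_*$, only the least $p$ with $(p,m)\in\mathcal P$ matters, if there is one. For this pair, (10) gives
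$$
\frac{\mathcal E(p,m)}\omega\le C\,n^{\theta-mD}\,\gamma^{-2\tau(p)-(m-2q_0)D}
=C\Big(\frac n{\gamma^{\nu(p,m)}}\Big)^{\theta-mD}\longrightarrow0,
$$
because $\nu(p,m)\ge\nu_c$. ∎

Apply Proposition 3 to $G$ and to $c_{q_0}H_{q_0}/q_0!$, whose critical exponent is infinite. The leading terms coincide, which proves (3).

## 4. The limit of the leading term

To prove (a) and (b), it remains to find the limit law of $\omega^{-1/2}T_{q_0-1,1,1}$. For $x\in\mathbb R$ and $L\ge1$, put
$$
\beta_\ell(x)=\hat b_\ell(x/\gamma),\qquad f_L(x)=L^{-2d}f(x/L).
$$
The function $f_L$ vanishes for $|x|>\pi L$ and has integral $L^D$. For $x\ne0$, the hypotheses give
$$
f_L(x)\le C|x|^{-2d},\qquad f_L(x)\to f^*(0)|x|^{-2d}\quad(L\to\infty), \tag{15}
$$
$$
|\beta_\ell(x)|\le\frac{C|x|^{M-K}}{(1+|x|)^{\alpha+M}}\quad(|x|\le\pi\gamma),\qquad
\beta_\ell(x)\overline{\beta_{\ell'}(x)}\to\psi_{\ell\ell'}(x). \tag{16}
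$$

### Proof of (a)

The $\ell$-th coordinate of $\omega^{-1/2}T_{0,1,1}$ is
$$n^{-1/2}\sum_{k=0}^{n-1}\big(U_{\ell,k}^2-\mathbb EU_{\ell,k}^2\big),\qquad U_{\ell,k}=\gamma^{D/2}\sum_tb_\ell(\gamma k-t)X_t.$$
The $U_{\ell,k}$ are jointly Gaussian, with covariances
$$
r_{\ell\ell'}(k)=\mathbb EU_{\ell,k}U_{\ell',0}=\int_{-\pi}^\pi e^{ikx}\phi_{\ell\ell'}(x)\,dx,\qquad
\phi_{\ell\ell'}(x)=\sum_{s\in\mathbb Z}\big(\beta_\ell\overline{\beta_{\ell'}}f_\gamma\big)(x+2\pi s).
$$
Since $M\ge K+d$, (15) and (16) give $|\beta_\ell\beta_{\ell'}f_\gamma|(x)\le C(1+|x|)^{-2\alpha}$. So the functions $\phi_{\ell\ell'}$ are uniformly bounded. By dominated convergence, they tend in $L^2(-\pi,\pi)$ to
$$f^*(0)\sum_s|x+2\pi s|^{-2d}\psi_{\ell\ell'}(x+2\pi s).$$

Let $Q$ be the linear combination of the coordinates with real coefficients $a_\ell$. By Parseval's identity, each sequence $r_{\ell\ell'}$ converges in $\ell^2(\mathbb Z)$, and
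$$
\operatorname{Var}Q=2\sum_{\ell,\ell'}a_\ell a_{\ell'}\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)r_{\ell\ell'}(k)^2\longrightarrow\sum_{\ell,\ell'}a_\ell a_{\ell'}\Gamma_{\ell\ell'} .
$$
The covariance matrix of $(U_{\ell,k})_{\ell,\,0\le k<n}$ has bounded operator norm, because the $\phi_{\ell\ell'}$ are bounded. Diagonalizing gives $Q=\sum_s\lambda_s(\zeta_s^2-1)$, with independent standard normal $\zeta_s$ and $\max_s|\lambda_s|\le Cn^{-1/2}$. Since $2\sum_s\lambda_s^2=\operatorname{Var}Q$ is bounded, for fixed $t$ we get
$$
\log\mathbb Ee^{itQ}=-\frac{t^2}2\operatorname{Var}Q+O\Big(\sum_s|\lambda_s|^3\Big)=-\frac{t^2}2\operatorname{Var}Q+O(n^{-1/2}).
$$
The Cramér–Wold theorem and Proposition 3 give (a). ∎

### Proof of (b)

Put $p=q_0-1$ and $N=n\gamma$. By scaling, $\omega^{-1/2}T_{p,1,1}$ has the same law as $I_2(g)$, jointly in $\ell$, where
$$
g(x,y)=A_n\Big(\frac{x+y}n\Big)\sqrt{f_N(x)f_N(y)}\;\Lambda(x,y)
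$$
and
$$
\Lambda(x,y)=\gamma^{pD}\kappa_{\hat b,F^{*p}}\Big(\frac xN,\frac yN\Big)
=\int_{\mathbb R^p}\beta\Big(\Sigma z+\frac xn\Big)\,\overline{\beta\Big(\Sigma z-\frac yn\Big)}\,\prod_if_\gamma(z_i)\,dz .
$$
By Proposition 3, it suffices to show for each $\ell$ that
$$
g(x,y)\longrightarrow f^*(0)^{q_0}L_\ell\,\frac{e^{i(x+y)}-1}{i(x+y)}\,|xy|^{-d}\qquad\text{in }L^2(\mathbb R^2). \tag{17}
$$

We shall use the fact that, for integers $k\ge1$ with $kD<1$ and for $s>1$,
$$
\int_{\mathbb R^k}(1+|\Sigma z|)^{-s}\prod_i|z_i|^{-2d}\,dz=C\int_{\mathbb R}(1+|x|)^{-s}|x|^{kD-1}dx<\infty. \tag{18}
$$
Indeed, for $a,a'>0$ with $a+a'<1$, the substitution $y=xt$ gives $\int|x-y|^{a-1}|y|^{a'-1}dy=C|x|^{a+a'-1}$. Iterating this identity gives (18).

**Step 1: $\Lambda$ is uniformly bounded on $[-n,n]^2$ and tends pointwise to $f^*(0)^pL_\ell$.**

Consider first the part of the integral where $|z_i|>\gamma/p$ for a given $i$. There $f_\gamma(z_i)\le C\gamma^{D-1}$. By (5), $\beta$ is bounded and $|\beta|$ has bounded integral over a period. Integrating first in $z_i$ and then in the other variables bounds this part by
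$$C\gamma^{D-1}\gamma^{(p-1)D}=C\gamma^{pD-1}\to0.$$

On the remaining part, $|\Sigma z|\le\gamma$. For $|x|,|y|\le n$, the integrand is then bounded by $C(1+|\Sigma z|)^{-\alpha}\prod_i|z_i|^{-2d}$, which is integrable by (18).

The shifts $x/n$ and $y/n$ do not affect the pointwise limit of the integrand. Indeed, (5) gives $|b(t)|\le C/\gamma$, so $|\beta'|\le\gamma^{-1}\sum_t|t\,b(t)|\le C$. Step 1 now follows from (15), (16) and dominated convergence.

**Step 2: inside the square.** On $[-n,n]^2$ we have $|A_n((x+y)/n)|\le C/(1+|x+y|)$. Hence
$$|g(x,y)|^2\le C(1+|x+y|)^{-2}|xy|^{-2d},$$
which is integrable by (18), because $2D<1$. Also $A_n(z/n)\to(e^{iz}-1)/(iz)$. By dominated convergence, $g\,\mathbf 1_{[-n,n]^2}$ tends in $L^2$ to the right side of (17).

**Step 3: outside the square.** Let $F'$ be the restriction of $F$ to $\{|\lambda|>1/\gamma\}$. On this set, $|\lambda|^{D-1}\le\gamma^{\varepsilon D}|\lambda|^{(1+\varepsilon)D-1}$. So Lemma 1(i) gives $F'\le C\gamma^{\varepsilon D}\mu_{1+\varepsilon}$. By Lemma 2 and (10),
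$$
\iint_{|x|>n}|g|^2=\frac{J(\hat b;F^{*p},F',F)}\omega
\le\frac{C\gamma^{\varepsilon D}}\omega\,J(\hat B;\mu_p,\mu_{1+\varepsilon},\mu_1)
\le C\big(n^{2D-1}+n^{-\varepsilon D}\big)\to0 .
$$
The region $|y|>n$ is symmetric. This proves (17) and completes the proof of the Theorem. ∎

**Remark.** The assumptions $1/D\notin\mathbb N$ and $n=o(\gamma^{\nu_c})$ were used only to verify (14). The conclusions therefore also hold at the excluded values of $d$ whenever (14) does. For example, suppose $q_0\ge2$ and no two consecutive Hermite coefficients are both nonzero, as happens when $G$ is even. Then the supremum in (14) is at most $\mathcal E(q_0,2)\le C\gamma^{-2D}\omega$, and neither assumption is needed.

## 5. Agreement with the original exponent

This section only translates notation. In [1],
$$\delta(q)=\frac{1-qD}2,\qquad \delta_+(q)=\max(\delta(q),0)=\frac{1-\tau(q)}2.$$
The excluded values $d=1/2-1/(2q)$ are those for which $1/D$ is an integer, and $K+\delta(q_0)=d_0$.

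Call $m$ a *gap* if $m=q_{i+1}-q_i$ for some $i$, and let $p_m$ be the least such $q_i$. In [1] this index is written $q_{\ell_{m-1}}$. Since $\nu(p,m)$ is nondecreasing in $p$, only the pairs $(p_m,m)$ and $(q_1-1,2)$ matter in (2). The seven lines of [1, Definition 4.1] arise as follows.

* **$G$ has a single Hermite term (line 1).** Then $\mathcal P=\emptyset$ and $\nu_c=\infty$. In the remaining cases, suppose that $q_1$ exists.

* **$q_0=1$ and $d\le1/4$ (lines 2 and 3).** The condition $mD<1$ forces $m=1$. So $\nu_c=\infty$ if $1$ is not a gap, and otherwise
$$\nu_c=\nu(p_1,1)=\frac{d+1/2-2\delta_+(p_1)}d .$$

* **$q_0=1$ and $d>1/4$ (lines 4 and 5).** Then $\nu_c$ is the minimum of
$$
\nu(q_1-1,2)=\frac{1-2\delta_+(q_1-1)}{2d-1/2}
$$
and of the numbers
$$
\nu(p_m,m)=\frac{2d+1/2-2\delta_+(p_m)-\delta(m)}{\delta(m)}
$$
over the gaps $m$ with $\delta(m)>0$, if there are any.

* **$q_0\ge2$ (lines 6 and 7).** The condition $mD<2D$ forces $m=1$. So $\nu_c=\infty$ if $1$ is not a gap, and otherwise
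$$\nu_c=\nu(p_1,1)=1+\frac{4\big(\delta(q_0)-\delta_+(p_1)\big)}{1-2d}.$$

These are the values given in [1], so the Theorem contains [1, Theorem 3.2] in full.
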